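\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ddc}{dd^{c}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lo}{\mathring{\Lambda}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uo}{\underline{\omega}}

\begin{document}

\title[The Fang--Ma criteria]{A short proof of the Fang--Ma criteria for an elliptic equation with differential forms}
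\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang and Ma showed that their Monge--Amp\`ere type equation with differential form coefficients is solvable exactly when it has a subsolution, and exactly when certain intersection numbers are positive. We give a short proof of both criteria. The subsolution is built from Yau's theorem by a finite dimensional separation argument and one gluing. This uses no mass concentration and no continuity path, and it never solves the equation itself. The solution then comes from a single maximum principle estimate. The theorem of G.~Chen and J.~Song on the $J$-equation is a special case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the two solvability criteria of Fang and Ma \cite{FM} for a fully nonlinear equation on K\"ahler manifolds.

Throughout, $M$ is a connected compact complex manifold of dimension $n\geq2$ with K\"ahler forms $\omega_0$ and $\rho$, and $\ddc=\sqrt{-1}\partial\bar\partial$. The $(l,l)$-part of a form $\Psi$ is written $\Psi^{[l]}$. We are given a smooth closed real form
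\[
\Lambda=\Lo+f\frac{\rho^n}{n!},\qquad \Lo=\sum_{l=1}^{n-1}\Lambda^{[l]},
\]
and a constant $\kappa>0$ with $\int_M(\kappa-\Lambda)\wedge e^{\omega_0}=0$. A \emph{solution} is a smooth K\"ahler form $\omega\in[\omega_0]$ such that
\begin{equation}\label{eq:main}
\kappa\,(e^{\omega})^{[n]}=(\Lambda\wedge e^{\omega})^{[n]}.
\end{equation}
Familiar examples are:
\begin{enumerate}
\item Donaldson's $J$-equation \cite{Don}, where $\Lambda=\rho$;
\item the inverse $\sigma_k$ and generalized Monge--Amp\`ere equations \cite{FLM,DaP}, where $\Lo$ is a combination of powers of $\rho$ with nonnegative coefficients;
\item the deformed Hermitian Yang--Mills equation with small phase, after the substitution in \cite[Section 12]{FM}.
\end{enumerate}

A real $(l,l)$-form is \emph{positive} if its restriction to each $l$-dimensional complex subspace is a nonnegative volume form. This is the weakest of the usual notions. We write $\Psi\geq0$ when every $\Psi^{[l]}$ is positive.

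\begin{defn}\label{def:H}
Condition \textbf{H} holds if there are an integer $1\leq k\leq n-1$ and a constant $m>0$ such that $\Lambda^{[l]}=0$ for $l<k$ and
\[
\Lo\geq m\frac{\rho^k}{k!},\qquad \int_Mf\rho^n\geq0,\qquad f>-\frac{\gamma(\kappa)}{n+1},
\]
where
\begin{equation}\label{eq:gamma}
\gamma(s)=m\binom{n-1}{k-1}\left(\frac ms\binom{n-1}{k}\right)^{\frac nk-1}.
\end{equation}
\end{defn}

\begin{defn}
A K\"ahler form $\omega\in[\omega_0]$ is a \emph{subsolution} if the form $((\kappa-\Lambda)\wedge e^\omega)^{[n-1]}$ is strictly positive. The class $[\omega_0]$ is \emph{$([\Lambda],\kappa)$-positive} if
\[
\int_V(\kappa-\Lambda)\wedge e^{\omega_0}>0
\]
for every irreducible analytic subvariety $V\subsetneq M$.
\end{defn}

We prove the following analytical and numerical criteria.

\begin{thm}\label{thm:A}
Assume \textbf{H}. Equation \eqref{eq:main} has a solution if and only if it has a subsolution. The solution is unique.
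\end{thm}

\begin{thm}\label{thm:B}
Assume \textbf{H}. Equation \eqref{eq:main} has a solution if and only if $[\omega_0]$ is $([\Lambda],\kappa)$-positive.
\end{thm}

\begin{rem}
These are Theorems 1.7 and 1.10 of \cite{FM}, which we cite with the numbering of the September 2023 arXiv version. The hypothesis \textbf{H1} there is \textbf{H} with a more restrictive lower bound for $f$. The constant in that bound is derived with one exponent in \cite{FM} and displayed with another. Appendix \ref{app} shows that \textbf{H} covers the derived constant, and that the displayed one must be a misprint, since it would make both theorems false. The auxiliary hypothesis \textbf{H2} of \cite{FM}, made for product manifolds, is not needed or treated here.
\end{rem}

Criteria like Theorem \ref{thm:A} go back to Song--Weinkove \cite{SW}, Fang--Lai--Ma \cite{FLM}, Guan \cite{Guan} and Sz\'ekelyhidi \cite{Sz}. For the $J$-equation, Theorem \ref{thm:B} was conjectured by Lejmi--Sz\'ekelyhidi \cite{LS}. It was proved by G.~Chen \cite{Chen} under a uniform hypothesis, by Datar--Pingali \cite{DaP} on projective manifolds, and by Song \cite{Song} in general. These proofs solve twisted versions of the equation along a continuity path and apply the mass concentration of Demailly--P\u aun \cite{DeP} at its endpoint. In \cite{FM} this is done on $Y\times Y$, for resolutions $Y$ of subvarieties. Recently Fu--Li--Zhang--Zhang \cite{FLZZ} treated a wide class of equations whose coefficients are multiples of powers of one K\"ahler form. They also use a continuity path, with Tosatti's mass concentration \cite{Tos} and a duality theorem of Lamari type at the endpoint.

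Our proof of Theorem \ref{thm:B} needs neither the path nor the concentration. Put $F(\omega)=(\Lambda\wedge e^\omega)^{[n]}/(e^\omega)^{[n]}$. Given a volume form $\mu$ of mass one, Yau's theorem provides $\omega\in[\omega_0]$ with $\omega^n$ proportional to $\mu$. For this $\omega$ the average $\int F(\omega)\mu$ is a ratio of intersection numbers, independent of $\mu$. When $\Lambda\geq0$ the function $F$ is convex, so the quantifiers can be exchanged, and one sequence of metrics has the same bound against every $\mu$. Taking for $\mu$ a mollifier gives local subsolutions, which we glue. The argument applies unchanged on the resolution of a subvariety, because it allows $\Lambda$ to degenerate. On $M$ itself one elementary inequality supplies the required strictness.

For Theorem \ref{thm:A} we prove $\omega\leq Ce^{K(u-\min u)}\rho$ directly, where $u$ is the potential. This replaces the Alexandrov--Bakelman--Pucci estimate, the gradient-dependent second order estimate and the blow-up argument of \cite{FM}. The algebraic input is Lemma \ref{lem:dilation}. It takes the place of \cite[Proposition 4.3]{FM}, which fails for some positive forms (see Appendix \ref{app}).

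Several ideas are borrowed. Combining Hahn--Banach separation with a Monge--Amp\`ere equation that depends on the separating functional is due to Chiose \cite{Chi} and Popovici \cite{Pop}. The work closest to Section \ref{sec:minimax} is that of Liu \cite[Theorem 4.7, Proposition 4.8]{Liu}. For $\Lambda=\rho$, he uses Gauduchon metrics and Monge--Amp\`ere equations to obtain a current whose inverse trace is at most the slope; his strict subsolution comes from Chen's mass concentration. Our gluing is that of B\l ocki--Ko\l odziej \cite{BK}, in the form used by Chen \cite{Chen}, and the induction over subvarieties follows \cite{DeP,Song}. The use of Maclaurin's inequalities to allow negative $f$ follows \cite{DaP,FM}. Lemma \ref{lem:sub} is a version of the subsolution inequality of \cite{SW,FLM,Guan,Sz}, and deducing the $C^0$ bound from the second order bound is an idea of Weinkove \cite{W}. The normal matrix in Lemma \ref{lem:dilation} is Halmos's dilation \cite{Hal}.

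Apart from textbook facts, we quote four results: the theorems of Yau, Siu and Hironaka, and the Evans--Krylov estimate. Each is stated below.

Part 1 proves Theorem \ref{thm:A}. Sections \ref{sec:setup} and \ref{sec:convex} contain the linear algebra, and Section \ref{sec:cont} the estimates. Part 2 constructs a subsolution from the numerical condition. That construction uses only Section \ref{sec:setup} and Lemma \ref{lem:gap} from Part 1.

\part{Analytical Criterion}

\section{Preliminary set-up}\label{sec:setup}

This section takes place on a complex vector space of dimension $n$. We will also apply it in other dimensions.

In a given basis we identify a real form $\Psi=\sum_{l\geq1}\sqrt{-1}^{\,l^2}\sum_{|I|=|J|=l}\Psi_{I\bar J}\,dz^I\wedge d\bar z^J$ with the Hermitian matrix $(\Psi_{I\bar J})$ acting on $\bigwedge\C^n$. Then $\Psi\geq0$ means that $\langle\Psi\xi,\xi\rangle\geq0$ for all decomposable $\xi$. If $\omega>0$ has matrix $A$, then $\omega^l/l!$ has matrix $\bigwedge^lA$. Set
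\begin{equation}\label{eq:F}
F_\Psi(\omega)=\frac{(\Psi\wedge e^\omega)^{[n]}}{\omega^n/n!}=\tr\Big(\Psi\cdot\textstyle\bigwedge A^{-1}\Big).
\end{equation}
The two expressions agree because neither depends on the basis and both equal $\sum_I\Psi_{I\bar I}$ in an $\omega$-unitary basis. For a real $(1,1)$-form $\beta$, choose an $\omega$-unitary basis in which $\beta=\operatorname{diag}(b_1,\dots,b_n)$. Then
\begin{equation}\label{eq:line}
F_\Psi(\omega+t\beta)=\sum_I\Psi_{I\bar I}\prod_{i\in I}(1+tb_i)^{-1}.
\end{equation}

For a subspace $H$, let $F_\Psi(\omega|_H)$ be the quantity \eqref{eq:F} computed on $H$. If $H$ is spanned by the vectors $e_i$, $i\in J$, of an $\omega$-unitary basis, then
\begin{equation}\label{eq:sub}
F_\Psi(\omega|_H)=\sum_{I\subset J}\Psi_{I\bar I}.
\end{equation}
Finally, put
\[
\cP_\Psi(\omega)=\max_{\dim H=n-1}F_\Psi(\omega|_H),\qquad
\cL_\Psi(\beta)=-\frac{d}{dt}\Big|_{t=0}F_\Psi(\omega+t\beta).
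\]

\begin{lem}\label{lem:basic}
Let $\Psi\geq0$, and let $Q$ be $F_\Psi$ or $\cP_\Psi$.
\begin{enumerate}
\item $Q$ is nonnegative, continuous, convex and nonincreasing in $\omega$, and $Q(\omega/b)\leq b^nQ(\omega)$ for $b\geq1$.
\item $F_\Psi(\omega|_H)\leq\cP_\Psi(\omega)\leq F_\Psi(\omega)$ for every proper subspace $H$.
\item If $\beta\geq0$, then $F_\Psi(\omega+t\beta)\to F_\Psi(\omega|_{\ker\beta})$ as $t\to\infty$. This part does not need $\Psi\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Psi_{I\bar I}\geq0$ in every basis, and each product in \eqref{eq:line} is log-convex in $t$. So (1) for $F_\Psi$, (2) and (3) can be read off from \eqref{eq:line} and \eqref{eq:sub}. Applying (1) on each hyperplane gives (1) for $\cP_\Psi$.
\end{proof}

When $\Psi=\Lambda$ we drop the subscript. Note that $\cP=\cP_{\Lo}$. On a subspace $H$ of dimension $d$, the top degree part of $(\kappa-\Lambda)\wedge e^\omega$ is $(\kappa-F(\omega|_H))\,\omega^d/d!$. Thus solutions are characterized by $F(\omega)=\kappa$, and subsolutions by $\cP(\omega)<\kappa$. Lemma \ref{lem:basic}(2) and integration over the regular part of $V$ give the following.

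\begin{cor}\label{cor:easy}
If $\Lo\geq0$ and a subsolution exists, then $[\omega_0]$ is $([\Lambda],\kappa)$-positive.
\end{cor}

\section{Ellipticity and convexity}\label{sec:convex}

From now on we assume \textbf{H}. At a point of $M$, let $x=(x_1,\dots,x_n)$ be the eigenvalues of $\rho$ with respect to $\omega$, so that $\sigma_n(x)=\rho^n/\omega^n$. We write $x_I=\prod_{i\in I}x_i$. The lists $(x|i)$ and $(x|i,j)$ are obtained by deleting the indicated entries, with $(x|i,i)=(x|i)$.

\begin{lem}\label{lem:gap}
If $\cP(\omega)\leq s$, then for every $i$
\begin{equation}\label{eq:mac}
m\,\sigma_k(x|i)\leq s,\qquad m\,x_i\sigma_{k-1}(x|i)\geq\gamma(s)\sigma_n(x).
\end{equation}
Consequently
\begin{align}
\cL_{\Lo}(\beta)&\geq\gamma(s)\sigma_n(x)\tr_\omega\beta\quad\text{for }\beta\geq0,\label{eq:ell}\\
F_{\Lo}(\omega)&\geq\cP(\omega)+\gamma(s)\sigma_n(x),\label{eq:gap}\\
(n-k)\gamma(s)\sigma_n(x)&\leq ks.\label{eq:det}
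\end{align}
\end{lem}

\begin{proof}
Take an $\omega$-unitary basis that diagonalizes $\rho$. The first inequality in \eqref{eq:mac} follows from \eqref{eq:sub} and $\Lo\geq m\rho^k/k!$. Define $a>0$ by $\sigma_k(x|i)=\binom{n-1}{k}a^k$. Maclaurin's inequalities give $\sigma_{k-1}(x|i)\geq\binom{n-1}{k-1}a^{k-1}$ and $\sigma_{n-1}(x|i)\leq a^{n-1}$. Hence
\[
\frac{m\,\sigma_{k-1}(x|i)}{\sigma_{n-1}(x|i)}\geq m\binom{n-1}{k-1}a^{k-n}\geq\gamma(s),
\]
which is the second inequality.

For $\beta\geq0$, Lemma \ref{lem:basic}(1) applied to $\Lo-m\rho^k/k!$ gives
\[
\cL_{\Lo}(\beta)\geq m\cL_{\rho^k/k!}(\beta)=m\sum_ix_i\sigma_{k-1}(x|i)\beta_{i\bar i},
\]
and \eqref{eq:ell} follows. If $\beta\geq0$ has a hyperplane $H$ as kernel and $\tr_\omega\beta=1$, then $\cL_{\Lo}(\beta)=F_{\Lo}(\omega)-F_{\Lo}(\omega|_H)$ by \eqref{eq:line} and \eqref{eq:sub}. This proves \eqref{eq:gap}. Summing \eqref{eq:mac} over $i$ gives $(n-k)m\sigma_k(x)\leq ns$ and $km\sigma_k(x)\geq n\gamma(s)\sigma_n(x)$, whence \eqref{eq:det}.
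\end{proof}

\begin{cor}\label{cor:convex}
Consider a point where $f>-\gamma(s)/(n+1)$. On the convex set $\{\omega>0:\cP(\omega)\leq s\}$, the function $F$ is convex, $\cP<F$, and $\cL(\beta)>0$ for all nonzero $\beta\geq0$.
\end{cor}

\begin{proof}
Since $F=F_{\Lo}+f\sigma_n(x)$, the last two claims follow from \eqref{eq:gap} and \eqref{eq:ell}. The second derivative of \eqref{eq:line} at $t=0$ is
\[
\sum_I\Lambda_{I\bar I}\Big(\big(\textstyle\sum_{i\in I}b_i\big)^2+\sum_{i\in I}b_i^2\Big).
\]
By \eqref{eq:ell} for $\operatorname{diag}(b_i^2)$, the terms with $|I|<n$ contribute at least $\gamma(s)\sigma_n(x)\sum b_i^2$. The remaining term is at least $(n+1)\min(f,0)\sigma_n(x)\sum b_i^2$.
\end{proof}

\begin{cor}\label{cor:solsub}
Every solution is a subsolution, and there is at most one solution.
\end{cor}

\begin{proof}
Let $\omega$ be a solution. By Corollary \ref{cor:convex}, the closed set $\{\cP(\omega)\leq\kappa\}\subset M$ equals the open set $\{\cP(\omega)<\kappa\}$. It contains every point where $f\geq0$, since $\cP\leq F_{\Lo}\leq F$ there. Such points exist, so the set is all of $M$. If $\omega+\ddc v$ is another solution, convexity gives $\cL(\ddc v)\geq0$. By the strong maximum principle, $v$ is constant.
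\end{proof}

The second order estimate needs a form of convexity in non-Hermitian directions. For a matrix $X$, let $D(X)$ be the derivation of the exterior algebra that extends $X$. Then $D(X)^*=D(X^*)$.

\begin{lem}\label{lem:dilation}
Let $\Psi\geq0$, and let $B,B'$ be complex $n\times n$ matrices with $\operatorname{rank}(B-B')\leq1$. Then
\[
\cS(\Psi):=\tr\Big(\Psi\big(D(B)^*D(B)+D(B'B'^*)\big)\Big)\geq0.
\]
\end{lem}

\begin{proof}
We may assume that $\Psi$ has bidegree $(l,l)$. On $\C^n\oplus\C^n$, with basis $e_j,e_j'$, consider
\[
N=\begin{pmatrix}B&B'^*\\B'^*&B'\end{pmatrix},\qquad
N_0=\begin{pmatrix}B'&B'^*\\B'^*&B'\end{pmatrix}.
\]
Let $\iota_j$ be the adjoint of exterior multiplication by $B'e_j$. For $\xi\in\bigwedge^l\C^n$ we have the orthogonal decomposition $D(N)\xi=D(B)\xi+\sum_je_j'\wedge\iota_j\xi$. Also $\sum_j\iota_j^*\iota_j=D(B'B'^*)$. So if $\Pi:\bigwedge^l\C^{2n}\to\bigwedge^l\C^n$ is induced by the first projection, then
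\[
\Pi D(N)^*D(N)\Pi^*=D(B)^*D(B)+D(B'B'^*).
\]
The matrix $N_0$ is normal. Let $v_1,\dots,v_{2n}$ be an orthonormal basis of eigenvectors, with exterior products $v_I$. By cyclicity of the trace,
\[
\cS(\Psi)=\sum_{|I|=l}\big\langle\Psi\,\Pi D(N^*)v_I,\ \Pi D(N^*)v_I\big\rangle.
\]
The range of $N^*-N_0^*$ is spanned by a single vector $w$. Hence $D(N^*)v_I$ is an $l$-vector in the span of $w$ and the $v_i$, $i\in I$. Every $l$-vector in a space of dimension at most $l+1$ is decomposable, and $\Pi$ preserves decomposability. So each term is nonnegative.
\end{proof}

\section{Continuity method}\label{sec:cont}

Theorem \ref{thm:A} rests on the following estimate.

\begin{prop}\label{prop:est}
Let $\uo$ be a subsolution and $\omega=\uo+\ddc u$ a solution, with $\min u=0$. Then
\[
u\leq C,\qquad C^{-1}\rho\leq\omega\leq C\rho.
\]
For fixed $\kappa,k,\rho,\uo$, the constant is uniform as $(\Lambda,m)$ ranges over a $C^2$-compact family that satisfies \textbf{H} and has $\uo$ as a subsolution.
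\end{prop}

All constants in this section are uniform in this sense. By Corollary \ref{cor:solsub} we have $\cP(\omega)<\kappa$, so Section \ref{sec:convex} applies with $s=\kappa$. Fix $p\in M$. After a linear change in a chart from a fixed finite atlas, $\rho$ is the identity at $p$ and $\omega=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ there, with $\lambda_1$ largest. Thus $x_i=1/\lambda_i$. We first prove two inequalities at $p$.

\begin{lem}\label{lem:sub}
There is a uniform $\delta>0$ such that $-\cL(\ddc u)\geq\delta+\delta\cL(\rho)-C/\lambda_1$.
\end{lem}

\begin{proof}
Choose $\delta$ with $\uo>\delta\rho$ and $\cP(\uo-\delta\rho)<\kappa-\delta$. Let $\beta=\sqrt{-1}dz^1\wedge d\bar z^1$ and $\omega'=\uo-\delta\rho+R\beta$. As $R\to\infty$, the value $F(\omega')$ decreases to a limit less than $\kappa-\delta$, by Corollary \ref{cor:convex} and Lemma \ref{lem:basic}(3). The unit cotangent bundle is compact, so $F(\omega')<\kappa-\delta$ for a uniform $R$. By convexity,
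\[
\delta\leq F(\omega)-F(\omega')\leq\cL(\omega'-\omega)=-\cL(\ddc u)-\delta\cL(\rho)+R\cL(\beta).
\]
Finally, $\lambda_1\cL(\beta)\leq\cL(\omega)=\sum_llF_{\Lambda^{[l]}}(\omega)\leq n\kappa$, since the terms with $l<n$ are nonnegative.
\end{proof}

\begin{lem}\label{lem:log}
We have $\cL(\ddc\log\omega_{1\bar1})\geq-C/\lambda_1$.
\end{lem}

\begin{proof}
Write all matrices in the constant frame $\lambda_i^{-1/2}\partial_i$, and let $A$ be the matrix of $\omega$. At $p$ we have $A=\mathrm{Id}$, $\rho=\operatorname{diag}(x_i)$ and $\cL(\beta)=\tr(\Lambda D(\beta))$. Let $B=\partial_1A(p)$, and let $B'$ be $B$ with its first column replaced by zero.

The matrix $W=\bigwedge A^{-1}$ satisfies $\partial_1W=-WD((\partial_1A)A^{-1})$. Hence, at $p$,
\[
\partial_{\bar1}\partial_1W=D(B)^*D(B)+D(BB^*)-D(\partial_1\partial_{\bar1}A).
\]
Since $\omega$ is closed, the form $\lambda_1\ddc\log\omega_{1\bar1}$ has matrix $\partial_1\partial_{\bar1}A-(BB^*-B'B'^*)$. Applying $\partial_1\partial_{\bar1}$ to the equation $\tr(\Lambda W)=\kappa$ therefore gives
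\begin{equation}\label{eq:diff}
\lambda_1\cL(\ddc\log\omega_{1\bar1})=\cS(\Lambda)-2\operatorname{Re}\tr\big((\partial_{\bar1}\Lambda)D(B)\big)+\tr(\partial_1\partial_{\bar1}\Lambda).
\end{equation}

\emph{The first term.} Put $\cS_l=\cS(\rho^l/l!)$, $b_I=\sum_{i\in I}B_{ii}$ and $r_i=\sum_{j\geq2}|B_{ij}|^2$. As $\rho^l/l!=\operatorname{diag}(x_I)$,
\begin{equation}\label{eq:Sl}
\cS_l=\sum_{|I|=l}x_I\Big(|b_I|^2+\sum_{j\in I,\ i\notin I}|B_{ij}|^2+\sum_{i\in I}r_i\Big).
\end{equation}
Let $J$ minimize $|b_J|$ among the $k$-element sets containing $1$, and put $q=|b_J|^2+\sum_ir_i$. By \eqref{eq:mac}, $m\cS_k\geq\gamma(\kappa)\sigma_n(x)q$. For $i\notin J$ we have $|B_{ii}|^2\leq r_i$, so $|\tr B|^2\leq nq$ and $\cS_n\leq(n+1)\sigma_n(x)q$. Now Lemma \ref{lem:dilation}, applied to $\Lo-m\rho^k/k!$, and the lower bound for $f$ give
\[
\cS(\Lambda)\geq m\cS_k+f\cS_n\geq c\,\cS_k
\]
with a uniform $c>0$.

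\emph{The other terms.} For all $i,j$,
\begin{equation}\label{eq:entry}
x_j\sigma_{k-1}(x|i,j)|B_{ij}|^2\leq k\cS_k.
\end{equation}
This is immediate from \eqref{eq:Sl} unless $i=j=1$. In that case use $|B_{11}|^2\leq k(|b_I|^2+\sum_{i\in I}r_i)$ for each $k$-element set $I\ni1$.

By \eqref{eq:mac}, $x_I\leq\kappa/m$ whenever $|I|=k$. So every product of at least $k$ of the $x_i$ has a factor that is at most $(\kappa/m)^{1/k}$. Removing such factors one at a time, we find for $l\geq k$ that
\[
\sigma_l(x)\leq C,\qquad \sigma_{l-1}(x|i,j)\leq C\sigma_{k-1}(x|i,j).
\]
The $(I,J)$ entries of $\partial_{\bar1}\Lambda$ and $\partial_1\partial_{\bar1}\Lambda$ are bounded by $C\sqrt{x_Ix_J}$, and vanish for $|I|<k$. Hence the last term of \eqref{eq:diff} is bounded. In the middle term, the coefficient of $B_{ij}$ has modulus at most
\[
C\sqrt{x_ix_j}\sum_{l\geq k}\sigma_{l-1}(x|i,j)\leq C\sqrt{x_ix_j}\,\sigma_{k-1}(x|i,j)\leq C\sqrt{x_j\sigma_{k-1}(x|i,j)},
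\]
because $x_i\sigma_{k-1}(x|i,j)\leq\sigma_k(x)\leq C$. By \eqref{eq:entry}, the right side of \eqref{eq:diff} is at least $c\,\cS_k-C\sqrt{\cS_k}-C$, which is bounded below.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:est}]
Let $K$ be a large constant. Maximize $\log|\xi|_\omega^2-Ku$ over all $\rho$-unit tangent vectors $\xi$, and choose the coordinates above so that the maximum occurs at $\xi=\partial_1|_p$. Then $\log\omega_{1\bar1}-\log\rho_{1\bar1}-Ku$ has a local maximum at $p$. We have $\ddc\log\rho_{1\bar1}\leq C_1\rho$ there, so the two lemmas give
\[
0\geq K\delta+(K\delta-C_1)\cL(\rho)-C(1+K)/\lambda_1.
\]
With $K=C_1/\delta$ this bounds $\lambda_1(p)$. Therefore $\omega\leq Ce^{Ku}\rho$ on $M$.

The function $w=e^{-Ku}$ has maximum $1$ and satisfies $\ddc w\geq-Kw\,\omega\geq-C\rho$. By the sub-mean value inequality, its mean over a coordinate ball of small uniform radius about a maximum point is at least $1/2$. So $w\geq1/4$ on at least a third of that ball, and $u\leq C$ on this set. Since $u$ is $\uo$-plurisubharmonic, $\int_M(\max u-u)\rho^n\leq C$. Hence $\max u\leq C$ and $\omega\leq C\rho$. The $x_i$ are now bounded below, and $x_I\leq\kappa/m$ for $|I|=k$ bounds them above.
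\end{proof}

We use the Evans--Krylov estimate in the following form \cite[Theorem 1.2]{TWWY}. Let $\mathcal E$ be a compact convex set of Hermitian matrices. Let $G(z,A)$ be smooth near $\{|z|\leq1\}\times\mathcal E$, and concave and uniformly elliptic in $A\in\mathcal E$. Suppose that a smooth function $v$ on the unit ball satisfies $(v_{i\bar j})\in\mathcal E$ and $G(z,(v_{i\bar j}))=0$. Then $\|v\|_{C^{2,\alpha}(|z|<1/2)}\leq C$, where $\alpha$ and $C$ depend only on $n$, $\mathcal E$, the ellipticity constants, $\|G\|_{C^1}$ and $\sup|v|$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Corollary \ref{cor:solsub}, it remains to produce a solution from a subsolution $\uo$. For $0\leq t\leq1$, consider \eqref{eq:main} with
\[
\Lambda_t=t\Lambda+(1-t)\kappa\,\uo^n/n!.
\]
The constant $\kappa$ is unchanged, $\uo$ is a subsolution for all $t$, and it is a solution for $t=0$.

For $t>0$ the form $\Lambda_t$ satisfies \textbf{H} with $tm$ in place of $m$, and hence with $t^{n/k}\gamma$ in place of $\gamma$. Only the lower bound for $f_t=tf+(1-t)\kappa\,\uo^n/\rho^n$ needs checking. Put $\epsilon_0=\gamma(\kappa)/(n+1)$. By \eqref{eq:det}, $\kappa\,\uo^n/\rho^n\geq(\frac nk-1)\epsilon_0$. So Bernoulli's inequality gives
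\[
f_t>-\epsilon_0\Big(1-\frac nk(1-t)\Big)\geq-\epsilon_0t^{n/k}.
\]

At a solution, the linearization of $((\kappa-\Lambda_t)\wedge e^\omega)^{[n]}$ is $v\mapsto((\kappa-\Lambda_t)\wedge e^\omega)^{[n-1]}\wedge\ddc v$. It is elliptic and self-adjoint, and its kernel consists of the constants. As $\int_M(\kappa-\Lambda_t)\wedge e^\omega=0$ throughout the class, the implicit function theorem shows that the set of $t$ admitting a solution is open.

For $t\geq t_0>0$, Proposition \ref{prop:est} holds uniformly. Choose $s>\kappa$ so close to $\kappa$ that Corollary \ref{cor:convex} applies for all these $t$. In a chart centred at $p$, let $\mathcal E$ be the set of matrices $C^{-1}\leq A\leq C$ with $\cP_{\Lambda_t(p)}(A)\leq(\kappa+s)/2$. On a ball of uniform radius the solution takes values in $\mathcal E$, and $\cP_{\Lambda_t(z)}\leq s$ on $\mathcal E$. So the Evans--Krylov estimate applies to $G=\kappa-F_{\Lambda_t}$ and a local potential of $\omega$. Schauder estimates then bound all derivatives. Hence the set of $t$ admitting a solution is also closed, and it contains $1$.
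\end{proof}

\part{Numerical Criterion}

In this part we construct a subsolution in a $([\Lambda],\kappa)$-positive class. The only equation to be solved is the complex Monge--Amp\`ere equation.

\section{Technical preparation}\label{sec:prep}

We recall the classical tools.

\emph{Yau's theorem} \cite{Yau}. On a connected compact K\"ahler manifold $(Y,\varpi)$ of dimension $d$, each smooth positive volume form of mass $\int_Y\varpi^d$ equals $\omega^d$ for some K\"ahler form $\omega\in[\varpi]$.

\emph{Siu's theorem} \cite{Siu}. If $u$ is $\varpi$-plurisubharmonic with Lelong numbers $\nu_u$, then $\{\nu_u\geq a\}$ is a proper analytic subset of $Y$ for each $a>0$.

\emph{Hironaka's theorem} (see \cite{BM}). Let $Z\subsetneq M$ be an analytic subset. There are a compact complex manifold $Y$, with one connected component for each irreducible component of $Z$, and a holomorphic map $\pi:Y\to Z$ with the following properties. Putting $S=\pi^{-1}(Z_{\rm sing})$, the map $\pi:Y\setminus S\to Z_{\rm reg}$ is biholomorphic. Moreover, there is $\phi\in C^\infty(Y\setminus S)$, tending to $-\infty$ along $S$, such that
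\begin{equation}\label{eq:res}
\varpi_\epsilon=\pi^*\omega_0+\epsilon\,\ddc\phi
\end{equation}
extends to a K\"ahler form on $Y$ for $0<\epsilon\leq1$. Here $Y$ is the strict transform of $Z$ under blow-ups of $M$ with smooth centres over $Z_{\rm sing}$. The function $\phi$ is the usual sum $\sum a_i\log|s_i|^2$ over the exceptional divisors, with suitable small $a_i>0$; see \cite[Section 3]{DeP}.

\emph{The regularized maximum} \cite[I.5.18]{Dem}. For $\eta>0$, the function $\widetilde{\max}_\eta(t_1,\dots,t_N)$ is smooth, symmetric, convex and nondecreasing, and it commutes with adding a constant to all entries. An entry that is at least $2\eta$ below another may be deleted, and $\widetilde{\max}_\eta(t)=t$. In particular, at each point $\ddc\widetilde{\max}_\eta(\psi_1,\dots,\psi_N)$ dominates a convex combination of the $\ddc\psi_j$.

Now let $(Y,\varpi)$ be a connected compact K\"ahler manifold of dimension $d\geq1$. Fix finitely many charts $z_j$, each defined near a closed ball of radius $3$, whose unit balls cover $Y$. Put $U_j=\{|z_j|<2\}$. For a $\varpi$-plurisubharmonic function $u\leq0$, let $u_{j,r}$ be its convolution in the chart $z_j$ with a standard radial mollifier of radius $r$. The next lemma is in essence from \cite{BK,Chen}.

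\begin{lem}\label{lem:BK}
\begin{enumerate}
\item If $\nu_u<a$ on a compact set $X$, then $u_{j,r}\geq a\log r-C$ on $X\cap\overline U_j$ for all small $r$, with $C$ independent of $r$.
\item There is $C_0>0$ such that, for all small $r$,
\[
u_{j,r}-u_{l,r}\leq C_0\frac{1-u_{j,r}}{|\log r|}\quad\text{on }\overline U_j\cap\overline U_l.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $\tilde u=u+C|z_j|^2$ is plurisubharmonic, so its convolution $\tilde u_r$ is convex in $\log r$. The continuous functions $(\tilde u_{1/2}-\tilde u_r)/\log\frac1{2r}$ therefore decrease to $\nu_u$ as $r\downarrow0$. By compactness they are eventually less than $a$ on $X\cap\overline U_j$.

(2) Fix $y\in\overline U_j\cap\overline U_l$ and put $z=z_j-z_j(y)$. Let $\tilde u=u+C|z|^2$ be plurisubharmonic, and let $h(t)=\max_{|z|\leq t}\tilde u$. The kernel defining $u_{l,r}(y)$ has density at most $Cr^{-2d}$ and support in $\{|z|\leq Lr\}$, for a uniform $L$. Choose $y'$ in $\{|z|\leq r\}$ with $\tilde u(y')=h(r)$. The ball of radius $(L+1)r$ about $y'$ contains that support. On this ball $h((L+2)r)-\tilde u$ is nonnegative and superharmonic, so its mean is at most $h((L+2)r)-h(r)$. Integrating against the kernel, and using the convexity of $h$ in $\log t$, we obtain
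\[
h(r)-u_{l,r}(y)\leq C\big(h((L+2)r)-h(r)\big)+Cr^2\leq C\,\frac{h(1/2)-h(r)}{|\log r|}+Cr^2.
\]
To conclude, use $u_{j,r}(y)\leq h(r)$, $h(1/2)\leq C$ and $u_{j,r}\leq0$.
\end{proof}

\section{Minimax and gluing}\label{sec:minimax}

Keep $(Y,\varpi)$ as above. Let $\Psi\geq0$ be a smooth form on $Y$, and let $Q$ be $F_\Psi$ or $\cP_\Psi$. Call a smooth function $\psi$ on an open subset of $Y$ \emph{admissible} if $\varpi+\ddc\psi>0$ and $Q(\varpi+\ddc\psi)<\kappa$. By Lemma \ref{lem:basic}(1), a regularized maximum of admissible functions is admissible.

\begin{defn}
A number $c$ is an \emph{average bound} for $Q$ if, for every smooth positive volume form $\mu$ of mass one, some K\"ahler form $\omega\in[\varpi]$ satisfies $\int_YQ(\omega)\mu\leq c$.
\end{defn}

The goal of this section is the following extension theorem.

\begin{thm}\label{thm:glue}
Suppose that $Q$ has an average bound $c<\kappa$. Then there is a proper analytic subset $E\subset Y$ with the following property. Let $S\subset Y$ be closed, possibly empty, and let $U$ be an open neighbourhood of $E\cup S$. If $v$ is admissible on $U\setminus S$ and tends to $+\infty$ along $S$, then some admissible function on $Y\setminus S$ equals $v$ near $S$.
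\end{thm}

Its hypothesis is supplied by Yau's theorem.

\begin{lem}\label{lem:yau}
\begin{enumerate}
\item If $\Psi$ is closed, then $\int_Y\Psi\wedge e^\varpi\big/\int_Ye^\varpi$ is an average bound for $F_\Psi$.
\item On $(M,\omega_0)$, the function $\cP$ has an average bound $c<\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $\omega\in[\varpi]$ with $\omega^d$ proportional to $\mu$. Then $\int_YF_\Psi(\omega)\mu=\int_Y\Psi\wedge e^\omega/\int_Ye^\omega$, which depends only on the class.

(2) Put $V_0=\int_M\omega_0^n$ and $V_1=\int_M\rho^n$. Fix $t>0$ with $2\kappa t\leq\gamma(2\kappa)$ and $2tV_1<V_0$. Given $\mu$, choose $\omega\in[\omega_0]$ with $\omega^n=(V_0-tV_1)\mu+t\rho^n$. At every point,
\[
\cP(\omega)(\omega^n-t\rho^n)\leq F_{\Lo}(\omega)\,\omega^n-2\kappa t\rho^n.
\]
Indeed, this follows from $\cP\leq F_{\Lo}$ where $\cP(\omega)\geq2\kappa$, and from \eqref{eq:gap} where $\cP(\omega)\leq2\kappa$. Since $\int_Mf\rho^n\geq0$, we have $\int_MF_{\Lo}(\omega)\omega^n\leq\kappa V_0$. Integration gives
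\[
\int_M\cP(\omega)\mu\leq\kappa\,\frac{V_0-2tV_1}{V_0-tV_1}<\kappa.\qedhere
\]
\end{proof}

Next we exchange the quantifiers.

\begin{lem}\label{lem:minimax}
If $c$ is an average bound for $Q$, then there are K\"ahler forms $\omega_i\in[\varpi]$ such that
\[
\limsup_{i\to\infty}\int_YQ(\omega_i)\mu\leq c
\]
for every continuous volume form $\mu\geq0$ of mass one.
\end{lem}

\begin{proof}
Let $\mu_1,\mu_2,\dots$ be uniformly dense among the smooth positive volume forms of mass one. Fix $i$. Since $Q$ is convex, so is the set
\[
\Gamma=\Big\{\xi\in\R^i:\ \text{some K\"ahler }\omega\in[\varpi]\text{ has }\int_YQ(\omega)\mu_j<\xi_j\text{ for all }j\leq i\Big\}.
\]
Suppose that $(c+\frac1i,\dots,c+\frac1i)\notin\Gamma$. Then there is a nonzero $t\in\R^i$ with $\sum t_j\xi_j\geq(c+\frac1i)\sum t_j$ on $\Gamma$. As $\Gamma$ is stable under increasing any coordinate, all $t_j\geq0$, and we may assume $\sum t_j=1$. But then $\mu=\sum t_j\mu_j$ satisfies $\int_YQ(\omega)\mu\geq c+\frac1i$ for every $\omega$, a contradiction.

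Hence there is $\omega_i$ with $\int_YQ(\omega_i)\mu_j<c+\frac1i$ for $j\leq i$. Given $\mu$ as in the statement and $\epsilon>0$, some $j$ has $\mu\leq(1+\epsilon)\mu_j$. Since $Q\geq0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
Write the forms of Lemma \ref{lem:minimax} as $\omega_i=\varpi+\ddc u_i$ with $\max u_i=0$. A subsequence of the $u_i$ converges in $L^1$ to a $\varpi$-plurisubharmonic function $u\leq0$. Choose $\delta>0$ such that $b=1+3\delta$ satisfies $b^d(c+\delta)<\kappa$. Choose $\tau>0$ with $\tau\ddc|z_j|^2\leq\delta\varpi$ on each $\overline U_j$. With $C_0$ from Lemma \ref{lem:BK}, put
\[
a=\frac{\tau}{4C_0},\qquad E=\{\nu_u\geq a\}.
\]
By Siu's theorem, $E$ is a proper analytic subset. Given $S$, $U$ and $v$, take an open set $U_0$ with $E\cup S\subset U_0\Subset U$. For small $r$ define
\[
\psi_0=v+\frac{2a\log r}{b}\ \text{ on }\overline U_0\setminus S,\qquad
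\psi_j=\frac{u_{j,r}-\tau|z_j|^2}{b}\ \text{ on }\overline U_j\quad(j\geq1).
\]

\emph{Step 1: each $\psi_j$ is admissible.} This is clear for $j=0$. For $j\geq1$, work in the chart $z_j$ and write $Q_y$ for $Q$ at a point $y\in\overline U_j$. If $r$ is small, then for all $A>0$ and $|y'-y|\leq r$,
\begin{equation}\label{eq:freeze}
Q_y(A+\delta\varpi(y))\leq Q_{y'}(A+\delta\varpi(y))+\delta\leq Q_{y'}(A)+\delta.
\end{equation}
The first inequality follows from \eqref{eq:sub}, since $\Psi$ is uniformly continuous and the unit vectors of $A+\delta\varpi(y)$ are bounded independently of $A$.

Let $\mu$ be the mollifier of radius $r$ centred at $y$. The matrices $\int\omega_i(y')\,\mu(y')$ converge to
\[
T=\varpi_{j,r}(y)+\ddc u_{j,r}(y)\geq0,
\]
where $\varpi_{j,r}$ is the convolution of $\varpi$. By Jensen's inequality, \eqref{eq:freeze} and Lemma \ref{lem:minimax},
\[
Q_y(T+\delta\varpi(y))\leq\limsup_i\int_YQ(\omega_i)\mu+\delta\leq c+\delta.
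\]
For small $r$ we have $\varpi_{j,r}\leq(1+\delta)\varpi$. Thus $b(\varpi+\ddc\psi_j)\geq T+\delta\varpi>0$ at $y$, and $Q(\varpi+\ddc\psi_j)\leq b^d(c+\delta)<\kappa$.

\emph{Step 2: if $j\geq0$ and $y\in\partial U_j\setminus S$, then $\psi_l(y)>\psi_j(y)+\tau/b$ for some $l\geq0$ with $y\in U_l$.} By Lemma \ref{lem:BK}(1),
\begin{equation}\label{eq:outside}
u_{l,r}\geq a\log r-C\quad\text{on }\overline U_l\setminus U_0\quad(l\geq1).
\end{equation}
Also, $v$ is bounded on $\partial U_0$ and bounded below on $\overline U_0\setminus S$. Choose $l\geq1$ with $|z_l(y)|<1$. There are three cases, and in each the required smallness of $r$ is independent of $y$.
\begin{itemize}
\item If $j=0$, then \eqref{eq:outside} gives $b(\psi_l-\psi_0)\geq a|\log r|-C>\tau$ at $y$.
\item If $j\geq1$ and $u_{j,r}(y)\geq3a\log r$, then Lemma \ref{lem:BK}(2) gives $u_{j,r}-u_{l,r}\leq4aC_0=\tau$ at $y$. As $|z_j(y)|^2=4$, we get $b(\psi_l-\psi_j)\geq2\tau$.
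\item If $j\geq1$ and $u_{j,r}(y)<3a\log r$, then $y\in U_0$ by \eqref{eq:outside}. Here we use the index $0$ instead, since $b(\psi_0-\psi_j)\geq a|\log r|-C>\tau$ at $y$.
\end{itemize}

\emph{Step 3.} Fix such an $r$, let $\eta=\tau/(2b)$, and set
\[
\psi(y)=\widetilde{\max}_\eta\{\psi_j(y):\ j\geq0,\ y\in U_j\},\qquad y\in Y\setminus S.
\]
By Step 2, each entry can be deleted near the boundary of its domain. So $\psi$ is smooth, and it is admissible by Step 1. The $\psi_j$ with $j\geq1$ are bounded while $\psi_0\to+\infty$ along $S$, so $\psi=\psi_0$ near $S$. The required function is $\psi-2ab^{-1}\log r$.
\end{proof}

\section{Induction over subvarieties}\label{sec:induction}

\begin{prop}\label{prop:nbhd}
Suppose that $[\omega_0]$ is $([\Lambda],\kappa)$-positive. For every analytic subset $Z\subsetneq M$ there is $\varphi\in C^\infty(M)$ such that, on a neighbourhood of $Z$,
\begin{equation}\label{eq:goal}
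\omega_0+\ddc\varphi>0,\qquad\cP(\omega_0+\ddc\varphi)<\kappa.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $\dim Z$, starting from the empty set. The conditions are open, so it is enough to achieve them at the points of $Z$.

Take $\pi:Y\to Z$, $S$, $\phi$ and $\varpi_\epsilon$ as in \eqref{eq:res}, and let $\Psi=\pi^*\Lo\geq0$. If $Y'$ is a component of $Y$, then as $\epsilon\to0$,
\[
\int_{Y'}(\kappa-\Psi)\wedge e^{\varpi_\epsilon}\longrightarrow\int_{\pi(Y')}(\kappa-\Lambda)\wedge e^{\omega_0}>0.
\]
Fix $\epsilon$ so small that all these integrals are positive, and put $\varpi=\varpi_\epsilon$. By Lemma \ref{lem:yau}(1), Theorem \ref{thm:glue} applies with $Q=F_\Psi$ on each component of positive dimension. Let $E$ be the union of the resulting analytic sets.

By the proper mapping theorem, $Z'=Z_{\rm sing}\cup\pi(E)$ is analytic, and its dimension is less than that of $Z$. So some $\varphi'\in C^\infty(M)$ satisfies \eqref{eq:goal} on a neighbourhood $W$ of $Z'$. Put $v=\pi^*\varphi'-\epsilon\phi$ on $Y\setminus S$. Then $v\to+\infty$ along $S$, and $\varpi+\ddc v=\pi^*(\omega_0+\ddc\varphi')$. By Lemma \ref{lem:basic}(2), $v$ is admissible on $\pi^{-1}(W)\setminus S$. Theorem \ref{thm:glue} yields an admissible $\psi$ on $Y\setminus S$ that equals $v$ near $S$. On components that are points we take $\psi=v$.

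The difference $\psi-v$ is a smooth function with compact support on $Z_{\rm reg}$. Extend it to $w\in C^\infty(M)$ vanishing near $Z_{\rm sing}$, and put $\omega'=\omega_0+\ddc(\varphi'+w)$. Then $\varphi'+w$ satisfies \eqref{eq:goal} at the singular points of $Z$. The restriction of $\omega'$ to $Z_{\rm reg}$ is $\varpi+\ddc\psi$, so
\begin{equation}\label{eq:tangent}
\omega'|_{T_pZ}>0,\qquad F_{\Lo}(\omega'|_{T_pZ})<\kappa\qquad(p\in Z_{\rm reg}).
\end{equation}
At isolated points \eqref{eq:tangent} holds trivially.

It remains to add positivity in the normal directions. Let $h=\sum_j\theta_j|g_j|^2$, where $(\theta_j)$ is a partition of unity on $M$ and $g_j$ is a tuple of holomorphic generators of the ideal of $Z$ near $\operatorname{supp}\theta_j$. At points of $Z$ the form $\beta=\ddc h$ is semipositive, and at regular points its kernel is $T_pZ$. For $p\in Z_{\rm reg}$ and large $N$, it follows from \eqref{eq:tangent} and Lemma \ref{lem:basic}(2),(3) that $\omega'+N\beta>0$ and
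\[
\cP(\omega'+N\beta)\leq F_{\Lo}(\omega'+N\beta)<\kappa\quad\text{at }p.
\]
Thus the subsets of $Z$ on which $\varphi'+w+Nh$ satisfies \eqref{eq:goal} cover $Z$. They are open in $Z$ and increase with $N$. By compactness, one of them is $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If a solution exists, then $[\omega_0]$ is $([\Lambda],\kappa)$-positive by Corollaries \ref{cor:solsub} and \ref{cor:easy}.

Conversely, assume this positivity. By Lemma \ref{lem:yau}(2), Theorem \ref{thm:glue} applies to $(M,\omega_0)$ with $Q=\cP$ and $S=\emptyset$. Proposition \ref{prop:nbhd} provides an admissible function near the set $E$. Hence there is an admissible function $\psi$ on all of $M$, which means that $\omega_0+\ddc\psi$ is a subsolution. Theorem \ref{thm:A} now gives a solution.
\end{proof}

\appendix

\section{Comparison with the original statements}\label{app}

Nothing in this appendix is used in the proofs above. It refers to the September 2023 arXiv version of \cite{FM}.

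\subsection{The lower bound for $f$}
Hypothesis \textbf{H1} requires $f>-\epsilon$, where by \cite[Remark 1.3]{FM}
\[
\epsilon<\min\Big\{\frac{m}{4n+2}\,\gamma_{\min}\Big(\frac{2\kappa}{m}\Big),\ \frac{\kappa\int_M\omega_0^n}{2\int_M\rho^n}\Big\}.
\]
The value derived at the end of the proof of \cite[Lemma 6.5]{FM} is
\[
\gamma_{\min}(y)=c_0\,y^{1-\frac nk},\qquad c_0=\frac1n\binom{n}{k-1}\binom nk^{\frac nk-1}.
\]
With $j=n-k$, comparison with \eqref{eq:gamma} gives
\[
\frac{m\,\gamma_{\min}(\kappa/m)}{\gamma(\kappa)}=\frac{(1+k/j)^{j/k}}{j+1}\leq1,
\]
because the numerator on the right is at most $2$ for $j=1$ and is always less than $3$. Since $\gamma_{\min}$ is decreasing, $\epsilon<\gamma(\kappa)/(4n+2)$. Thus \textbf{H1} implies \textbf{H}.

The displayed definition \cite[(6.2)]{FM} gives $c_0\,y^{-(n+1)/k}$ instead. This is no larger when $y\geq1$, so it too is covered if $m\leq2\kappa$. In general it cannot be intended, as the following example shows.

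Let $n=2$ and $k=\kappa=1$, and let $\chi$ be a K\"ahler form with $\int_M\chi^2=1$. Take $\omega_0=20\chi$, $\rho=\chi/m$ and $\Lambda=\chi+h\chi^2$, where $\int_Mh\chi^2=180$. Then $\omega_0$ is a subsolution. For large $m$ the displayed constant would allow any such $h>-100$. Choose $h\geq-50$ with equality on a set of $\chi^2$-measure $1/2$. A solution would satisfy $\chi\wedge\omega=\omega^2/2-h\chi^2>50\chi^2$ on that set, contradicting $\int_M\chi\wedge\omega=20$.

\subsection{The second term in Lemma \ref{lem:dilation}}
In our notation, \cite[Proposition 4.3]{FM} asserts that $\tr(\Psi D(B)^*D(B))\geq0$ for every complex matrix $B$. This holds if $B$ is Hermitian or $\Psi$ is strongly positive, but not for all positive $\Psi$. On $\bigwedge^2\C^4$ define
\[
\langle\Psi\xi,\xi\rangle=2\operatorname{Re}(\xi_{14}\bar\xi_{23})+|\xi_{13}|^2+|\xi_{24}|^2+2|\xi_{12}|^2+\tfrac12|\xi_{34}|^2.
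\]
Decomposable vectors satisfy $\xi_{14}\xi_{23}=\xi_{13}\xi_{24}-\xi_{12}\xi_{34}$, so $\Psi\geq0$. Let $B^*$ send $e_1,e_2,e_3,e_4$ to $e_3,e_4,0,0$. The nonzero vectors $D(B^*)e_I$ are $e_{14}-e_{23}$, $e_{34}$ and $-e_{34}$. Hence the trace is $-2+\frac12+\frac12=-1$. It stays negative after adding a small multiple of $\rho^2$ to $\Psi$. Lemma \ref{lem:dilation} is the weaker inequality that the second order estimate actually requires.

\end{document}
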